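# Proving Han's hook length formula by cancelling poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Han's master hook length formula for partitions, which contains the Nekrasov–Okounkov identity. The main step attaches a rational function to each pair of partitions and checks that the weighted residues cancel two by two. The proof uses only the 01-code of a partition, partial fractions and Euler's generating function for partitions.

**Summary**

§1. Introduction. Main formula. Earlier proofs.
§2. Hook lengths and 01-codes.
§3. A hook length formula for pairs of partitions.
§4. The Nekrasov–Okounkov formula.
§5. Han's hook length formula.

## 1. Introduction

Let $\mathcal P$ be the set of all partitions and $\mathcal H(\lambda)$ the multi-set of hook lengths of $\lambda$. The most general partition formula found by Han with his expansion technique is the following [Ha08, Theorem 5.7].

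**Theorem 1.1 [=5.2].** *For every positive integer $t$ and all complex numbers $y,z$,*
$$
\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{h\in\mathcal H(\lambda),\ t\mid h}\Bigl(y-\frac{tyz}{h^2}\Bigr)
=\prod_{k\ge1}\frac{(1-x^{tk})^t}{(1-(yx^t)^k)^{t-z}\,(1-x^k)}. \tag{1.1}
$$

All series are formal in $x$. The difficulty lies in the case $t=y=1$, due to Nekrasov and Okounkov [NO06]. Put
$$
w(\lambda;z)=\prod_{h\in\mathcal H(\lambda)}\Bigl(1-\frac z{h^2}\Bigr),\qquad
F(x;z)=\sum_{\lambda\in\mathcal P}w(\lambda;z)\,x^{|\lambda|}.
$$

**Theorem 1.2 [=4.1].** *We have $F(x;z)=\prod_{k\ge1}(1-x^k)^{z-1}$.*

We obtain it in a few lines from a finite identity relating the parameters $z$ and $1/z$.

**Theorem 1.3 [=3.1].** *For every $n\ge0$,*
$$
\sum_{|\lambda|+|\mu|=n}\bigl(|\lambda|+z|\mu|\bigr)\,w(\lambda;z)\,w(\mu;1/z)=0.
$$

Theorem 1.1 is stated in [Ha08] and proved in [Ha10]. That proof starts from the Macdonald identities of type $A$ [Ma72], rewrites their terms as hook products over cores, and interpolates in $z$. Westbury [We06] also reaches Theorem 1.2 from the Macdonald identities. Other proofs use vertex operators [NO06, CO12], the topological vertex [INRS12] or Macdonald polynomials [RW18].

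The closest earlier work is Nekrasov's theory of $qq$-characters [Ne16]. The absence of poles that we prove in Section 3 is a special case of his Dyson–Schwinger identities, written out for our weights in [GN24, §3]. Nekrasov's general theorem rests on a compactness theorem for moduli spaces of instantons [Ne17]; see also [AKL26]. Here the case we need is proved by computing one residue.

We close the introduction with three comments.

1. No result of the papers above is assumed. We need no Macdonald identity, symmetric function, determinant or geometry, and not even the Frame–Robinson–Thrall formula.

2. Two ideas are borrowed from the literature on $qq$-characters. One is to cancel poles by adding and removing a box (see [Ki20, §5.1]). The other is to read a partition function from the expansion at infinity (see [JZ17, Appendix B]). The product formula is also given in [Ne16], and we claim no priority for deducing it from the absence of poles. What we contribute is a complete elementary argument leading from the definition of hook length to (1.1).

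3. Lemmas 2.1 and 5.1 are classical, and we prove both. The formulas for trees in [Ha08] already have short proofs and are not considered here.

## 2. Hook lengths and 01-codes

Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a partition, completed by zeros, and let $\lambda'$ be its conjugate. The box in row $i$ and column $j$ has *hook length* $\lambda_i+\lambda'_j-i-j+1$ and *content* $j-i$.

Follow the border of the diagram, prolonged by the two half-axes, and number its unit steps by consecutive integers. Choose the direction and the origin so that the step closing row $i$ has number $\lambda_i-i$. The step closing column $j$ then has number $j-1-\lambda'_j$ (see [Ma95, I.1]). The *code* of $\lambda$ is the sequence $(c(p))_{p\in\mathbb Z}$ with $c(p)=1$ if step $p$ closes a row and $c(p)=0$ if it closes a column. It equals $1$ far to the left and $0$ far to the right.

An *inversion* is a pair $p<q$ with $c(p)=0$ and $c(q)=1$, and its *length* is $q-p$. The difference $(\lambda_i-i)-(j-1-\lambda'_j)$ is the hook length of $(i,j)$ if this box lies in $\lambda$, and is negative otherwise. Hence *$\mathcal H(\lambda)$ is the multi-set of the lengths of the inversions.*

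Define
$$
e_\lambda(a)=c(a-1)-c(a)\in\{-1,0,1\}\qquad(a\in\mathbb Z).
$$
We have $e_\lambda(a)=1$ exactly when a box of content $a$ can be added to $\lambda$. The new partition is written $\lambda+a$. Its code is obtained by changing the letters $10$ in positions $a-1,a$ into $01$. Likewise, $e_\lambda(a)=-1$ exactly when a box of content $a$ can be removed. From the definition,
$$
\sum_i e_\lambda(i)=1,\qquad e_\emptyset(i)=\delta_{i,0},\qquad
e_{\lambda+a}(i)=e_\lambda(i)+\delta_{i,a-1}-2\delta_{i,a}+\delta_{i,a+1}. \tag{2.1}
$$

For example, $\lambda=(3,1)$ gives the following table.

| $p$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| $c(p)$ | 1 | 0 | 1 | 0 | 0 | 1 | 0 |
| $e_\lambda(p)$ | 0 | 1 | $-1$ | 1 | 0 | $-1$ | 1 |

The four inversions have lengths $1,4,2,1$, which are the hook lengths of $\lambda$.

**Lemma 2.1.** *Let $z$ be an indeterminate. If $e_\lambda(a)=1$, then*
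$$
\frac{w(\lambda+a;z)}{w(\lambda;z)}=(1-z)\prod_{i\ne a}\Bigl(1-\frac z{(i-a)^2}\Bigr)^{e_\lambda(i)}. \tag{2.2}
$$

*Proof.* Write $\rho(h)=1-z/h^2$, and let $c$ be the code of $\lambda$. Changing $10$ into $01$ creates one inversion of length $1$. It also lengthens by one every inversion containing one of the two letters that move. The quotient is therefore
$$
\rho(1)\prod_{p<a-1}\Bigl(\frac{\rho(a-p)}{\rho(a-1-p)}\Bigr)^{1-c(p)}\ \prod_{q>a}\Bigl(\frac{\rho(q-a+1)}{\rho(q-a)}\Bigr)^{c(q)}.
$$
Recall that $c(a-1)=1$ and $c(a)=0$. For $i<a$, the exponent of $\rho(a-i)$ in the first product is $(1-c(i))-(1-c(i-1))=e_\lambda(i)$. For $i>a$, the exponent of $\rho(i-a)$ in the second is $c(i-1)-c(i)=e_\lambda(i)$. ∎

*Remark.* Corner formulas of this kind go back to Vershik and Kerov (see [Ke93]). One of them is used in [CLPS08] to prove Conjecture 5.2 of [Ha08].

## 3. A hook length formula for pairs of partitions

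Let $\alpha,\beta$ be indeterminates and put $z=\beta^2/\alpha^2$. To a pair of partitions we attach a weight and a rational function of $u$ over $\mathbb Q(\alpha,\beta)$:
$$
W(\lambda,\mu)=w(\lambda;z)\,w(\mu;1/z),\qquad
R_{\lambda,\mu}(u)=\prod_{i,j\in\mathbb Z}(u-\alpha i-\beta j)^{e_\lambda(i)e_\mu(j)}.
$$
The product is finite. Both definitions are unchanged when $(\lambda,\alpha)$ and $(\mu,\beta)$ are exchanged.

For the two pairs of total size one we find
$$
R_{(1),\emptyset}=u-\frac{\alpha^2}u,\quad W((1),\emptyset)=1-\frac{\beta^2}{\alpha^2};\qquad
R_{\emptyset,(1)}=u-\frac{\beta^2}u,\quad W(\emptyset,(1))=1-\frac{\alpha^2}{\beta^2}.
$$
The weighted residues are $\beta^2-\alpha^2$ and $\alpha^2-\beta^2$, and they cancel. The same happens in every size.

**Theorem 3.1.** *For every $n\ge0$,*
$$
\sum_{|\lambda|+|\mu|=n}\bigl(|\lambda|+z|\mu|\bigr)\,w(\lambda;z)\,w(\mu;1/z)=0. \tag{3.1}
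$$

*Proof.* By (2.1) we have $R_{\emptyset,\emptyset}=u$ and
$$
R_{\lambda+a,\mu}(u)=R_{\lambda,\mu}(u)\prod_j\Bigl(1-\frac{\alpha^2}{(u-\alpha a-\beta j)^2}\Bigr)^{e_\mu(j)}. \tag{3.2}
$$
We examine (3.2) first at infinity and then at a pole.

*At infinity.* Since $\sum_je_\mu(j)=1$, the product in (3.2) is $1-\alpha^2u^{-2}+O(u^{-3})$. Symmetrically, adding a box to $\mu$ multiplies $R_{\lambda,\mu}$ by $1-\beta^2u^{-2}+O(u^{-3})$. Hence
$$
R_{\lambda,\mu}(u)=u-\frac{\alpha^2|\lambda|+\beta^2|\mu|}{u}+O(u^{-2}).
$$
By partial fractions, the residues of $R_{\lambda,\mu}$ add up to $-\alpha^2(|\lambda|+z|\mu|)$. So it suffices to show that the residues of all the functions $W(\lambda,\mu)R_{\lambda,\mu}$ of total size $n$ add up to zero.

*Pairing the poles.* The points $\alpha a+\beta b$ with $a,b\in\mathbb Z$ are distinct, so all poles are simple. A pole occurs at such a point exactly when $a$ is removable from the first partition and $b$ is addable to the second, or $a$ is addable and $b$ is removable. Remove the removable box. We obtain a quadruple $(\lambda,\mu,a,b)$ with
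$$
|\lambda|+|\mu|=n-1,\qquad e_\lambda(a)=e_\mu(b)=1.
$$
Each such quadruple arises from exactly two poles, one of $R_{\lambda+a,\mu}$ and one of $R_{\lambda,\mu+b}$. Both lie at $u_0=\alpha a+\beta b$.

*At a pole.* Fix a quadruple. The function $R_{\lambda,\mu}$ has a simple zero at $u_0$; let $r$ be its derivative there. In (3.2), the factor $j=b$ is $1-\alpha^2/(u-u_0)^2$, and the other factors are regular at $u_0$. Therefore
$$
\operatorname*{Res}_{u=u_0}R_{\lambda+a,\mu}
=-\alpha^2r\prod_{j\ne b}\Bigl(1-\frac{1/z}{(j-b)^2}\Bigr)^{e_\mu(j)}
=\frac{-\alpha^2r}{1-1/z}\cdot\frac{w(\mu+b;1/z)}{w(\mu;1/z)},
$$
where the second equality is Lemma 2.1. Multiplying by $W(\lambda+a,\mu)$ gives
$$
W(\lambda+a,\mu)\operatorname*{Res}_{u=u_0}R_{\lambda+a,\mu}
=\frac{\alpha^2\beta^2}{\alpha^2-\beta^2}\;r\;W(\lambda+a,\mu+b). \tag{3.3}
$$
Now exchange $(\lambda,a,\alpha)$ and $(\mu,b,\beta)$. The left side becomes the weighted residue of $R_{\lambda,\mu+b}$ at $u_0$. On the right side, $r$ and $W(\lambda+a,\mu+b)$ are unchanged, while the fraction changes sign. The two weighted residues thus cancel. ∎

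*Remark.* Since $\beta^2/\alpha^2$ is transcendental over $\mathbb Q$, equation (3.1) is an identity of Laurent polynomials in $z$.

## 4. The Nekrasov–Okounkov formula

The series $F(x;z)$ has constant term $1$, and its coefficients lie in $\mathbb Q[z]$. Hence
$$
\log F(x;z)=\sum_{n\ge1}L_n(z)\,x^n\qquad\text{with } L_n\in\mathbb Q[z].
$$
The partitions of size at most three give
$$
L_1=1-z,\qquad L_2=\tfrac32(1-z),\qquad L_3=\tfrac43(1-z).
$$
Theorem 3.1 forces this pattern to continue.

**Theorem 4.1 [Nekrasov–Okounkov].** *We have*
$$
F(x;z)=\prod_{k\ge1}(1-x^k)^{z-1}. \tag{4.1}
$$

*Proof.* Let a prime denote differentiation in $x$. Multiplying (3.1) by $x^{n-1}$ and summing over $n\ge1$ gives
$$
F'(x;z)\,F(x;1/z)+z\,F(x;z)\,F'(x;1/z)=0.
$$
Divide by $F(x;z)F(x;1/z)$ and compare coefficients:
$$
L_n(z)=-z\,L_n(1/z).
$$
The right side contains no power of $z$ above the first, so $L_n(z)=A+Bz$. The same equation then gives $B=-A$. Thus $L_n(z)=(1-z)L_n(0)$, that is,
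$$
F(x;z)=F(x;0)^{1-z}.
$$
Finally, $F(x;0)=\sum_\lambda x^{|\lambda|}=\prod_{k\ge1}(1-x^k)^{-1}$. ∎

*Remark.* The coefficients on both sides of (4.1) are polynomials in $z$, so any complex number may be substituted for $z$.

## 5. Han's hook length formula

We pass to general $t$ as in [Ha10], by Littlewood's decomposition of a partition into its core and quotient [JK81, §2.7]. The form we need is the multiplication theorem of Han and Ji [HJ11].

**Lemma 5.1.** *For every function $\rho$ from the positive integers to $\mathbb C$,*
$$
\sum_{\lambda\in\mathcal P}x^{|\lambda|}\prod_{h\in\mathcal H(\lambda),\ t\mid h}\rho(h/t)
=\prod_{k\ge1}\frac{(1-x^{tk})^t}{1-x^k}\cdot
\Bigl(\sum_{\mu\in\mathcal P}x^{t|\mu|}\prod_{h\in\mathcal H(\mu)}\rho(h)\Bigr)^t. \tag{5.1}
$$

*Proof.* Call *word* any 01-sequence indexed by $\mathbb Z$ that equals $1$ far to the left and $0$ far to the right. Its *charge* is the number of ones in positions $\ge0$ minus the number of zeros in positions $<0$.

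Let $p_1>p_2>\cdots$ be the positions of the ones. The charge is zero exactly when $p_i=-i$ for all large $i$, that is, when the word is the code of the partition with parts $p_i+i$. A shift by one place to the right raises the charge by one. So a word amounts to a partition together with an integer, its charge.

Split the code $c$ of $\lambda$ into the $t$ words $(c(tp+s))_{p\in\mathbb Z}$, for $0\le s<t$. Their charges $m_s$ add up to the charge of $c$, which is zero. This gives a bijection
$$
\lambda\longleftrightarrow(m;\mu^0,\ldots,\mu^{t-1}),\qquad
m\in\mathbb Z^t,\quad \sum_s m_s=0,\quad \mu^s\in\mathcal P.
$$
The inversions of $c$ whose length is divisible by $t$ are the inversions of the $t$ words, with lengths multiplied by $t$.

Removing a box from $\mu^s$ leaves $m$ unchanged and moves a one of $c$ by $t$ places to the left. Since $|\lambda|=\sum_{i\le N}(p_i+i)$ for all large $N$, this lowers $|\lambda|$ by $t$. Hence
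$$
|\lambda|=d(m)+t\sum_s|\mu^s|,
$$
where $d(m)$ is the size of the partition corresponding to $(m;\emptyset,\ldots,\emptyset)$.

The left side of (5.1) is therefore the $t$-th power displayed on the right, multiplied by the series $\sum_mx^{d(m)}$. This series does not depend on $\rho$. Taking $\rho=1$ shows that it equals $\prod_{k\ge1}(1-x^{tk})^t/(1-x^k)$. ∎

**Theorem 5.2 [Han].** *Identity (1.1) holds for every positive integer $t$ and all complex numbers $y,z$.*

*Proof.* Apply Lemma 5.1 with $\rho(h)=y\bigl(1-\frac{z}{th^2}\bigr)$, so that $\rho(h/t)=y-tyz/h^2$. The sum over $\mu$ in (5.1) is $F(yx^t;z/t)$. By Theorem 4.1, its $t$-th power is
$$
\prod_{k\ge1}\bigl(1-(yx^t)^k\bigr)^{z-t}.
$$
Substituting this into (5.1) gives (1.1). ∎

*Remark.* Theorems 1.1, 1.2 and 1.3 of [Ha08] are the cases $(y,z)=(-1,0)$, $(t,y,z)=(1,1,2)$ and $(t,y,z)=(2,1,1)$, respectively. For the first one, use
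$$
\prod_{k\ge1}\bigl(1-(-q)^k\bigr)=\prod_{k\ge1}\frac{(1-q^{2k})^3}{(1-q^k)(1-q^{4k})}
$$
with $q=x^t$.

## References

[AKL26] Arbesfeld, N.; Kool, M.; Lim, W., The geometry of Nekrasov's gauge origami theory, arXiv:2602.00984.

[CLPS08] Carde, K.; Loubert, J.; Potechin, A.; Sanborn, A., Proof of Han's hook expansion conjecture, arXiv:0808.0928.

[CO12] Carlsson, E.; Okounkov, A., Exts and vertex operators, *Duke Math. J.* **161** (2012), pp. 1797–1815.

[GN24] Grekov, A.; Nekrasov, N., Elliptic analogue of Vershik–Kerov limit shape, arXiv:2403.07168.

[Ha08] Han, G.-N., Discovering hook length formulas by expansion technique, arXiv:0805.2464.

[Ha10] Han, G.-N., The Nekrasov–Okounkov hook length formula: refinement, elementary proof, extension and applications, *Ann. Inst. Fourier* **60** (2010), pp. 1–29.

[HJ11] Han, G.-N.; Ji, K. Q., Combining hook length formulas and BG-ranks for partitions via the Littlewood decomposition, *Trans. Amer. Math. Soc.* **363** (2011), pp. 1041–1060.

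[INRS12] Iqbal, A.; Nazir, S.; Raza, Z.; Saleem, Z., Generalizations of Nekrasov–Okounkov identity, *Ann. Comb.* **16** (2012); arXiv:1011.3745.

[JK81] James, G.; Kerber, A., *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[JZ17] Jeong, S.; Zhang, X., BPZ equations for higher degenerate fields and nonperturbative Dyson–Schwinger equations, arXiv:1710.06970.

[Ke93] Kerov, S. V., Transition probabilities for continual Young diagrams and the Markov moment problem, *Funct. Anal. Appl.* **27** (1993), pp. 104–117.

[Ki20] Kimura, T., Instanton counting, quantum geometry and algebra, arXiv:2012.11711.

[Ma72] Macdonald, I. G., Affine root systems and Dedekind's $\eta$-function, *Invent. Math.* **15** (1972), pp. 91–143.

[Ma95] Macdonald, I. G., *Symmetric Functions and Hall Polynomials*, second edition, Clarendon Press, 1995.

[Ne16] Nekrasov, N., BPS/CFT correspondence: non-perturbative Dyson–Schwinger equations and $qq$-characters, *J. High Energy Phys.* **03** (2016), 181.

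[Ne17] Nekrasov, N., BPS/CFT correspondence II: instantons at crossroads, moduli and compactness theorem, *Adv. Theor. Math. Phys.* **21** (2017), pp. 503–583.

[NO06] Nekrasov, N.; Okounkov, A., Seiberg–Witten theory and random partitions, in *The Unity of Mathematics*, Progr. Math. **244**, Birkhäuser, 2006, pp. 525–596.

[RW18] Rains, E. M.; Warnaar, S. O., A Nekrasov–Okounkov formula for Macdonald polynomials, *J. Algebraic Combin.* **48** (2018), pp. 1–30.

[We06] Westbury, B. W., Universal characters from the Macdonald identities, *Adv. Math.* **202** (2006), pp. 50–63.
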